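\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Fp}{\mathbb{F}_{p}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Nontrivial vector bundles on strictly quasi-affine varieties}
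\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14F42, 14J60, 14R10, 13A35.}

\begin{abstract}
We prove that in positive characteristic, every smooth non-affine variety of dimension at least $3$ carries non isomorphic vector bundles which deform into each other along the affine line. It follows that a smooth $\A^{1}$-contractible variety is affine if and only if all its vector bundles are trivial, a dichotomy envisaged by Asok and Doran. In characteristic zero, we obtain the same conclusions under an additional hypothesis, which holds in particular when the ring of regular functions is finitely generated. Over every field, we show that the conclusion of Lindel's homotopy invariance theorem characterizes affine varieties among smooth ones.
\end{abstract}

\maketitle

\section*{Introduction}

Two vector bundles on an algebraic variety $X$ are called \emph{concordant} if they are the restrictions to $X\times\{0\}$ and $X\times\{1\}$ of a vector bundle on $X\times\A^{1}$. When $X$ is smooth and affine, a theorem of Lindel \cite{Li} asserts that every vector bundle on $X\times\A^{1}$ is pulled back from $X$, so that concordant bundles are isomorphic. More is true: by work of Morel \cite{Mo} and of Asok, Hoyois and Wendt \cite{AHW}, the isomorphism classes of vector bundles of rank $r$ on such an $X$ are in bijection with the set $[X,\mathrm{BGL}_{r}]_{\A^{1}}$ of $\A^{1}$-homotopy classes of maps. In particular, all vector bundles on a smooth affine $\A^{1}$-contractible variety are trivial. On $\mathbb{P}^{1}$, in contrast, the bundle $\cO(-1)\oplus\cO(1)$ is concordant to the trivial one.

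The borderline case is that of \emph{strictly quasi-affine} varieties, that is, non-affine open subsets of affine varieties. Among these are the punctured affine plane, on which all vector bundles are trivial, and many $\A^{1}$-contractible varieties of dimension at least $4$ \cite{AD07}. Asok and Doran considered the problem of deciding whether homotopy invariance survives on some class of such varieties. They proved in \cite[Theorem 1.2]{AD08} that a non-affine quotient $X$ of a smooth affine $\A^{1}$-contractible variety by a free everywhere stable action of a split unipotent group carries nontrivial vector bundles, provided that $X$ is an open subset of a \emph{smooth} quasi-affine variety in which its complement has a component of codimension at least $2$. They expected that this last hypothesis could be removed, and they envisaged the dichotomy according to which a smooth $\A^{1}$-contractible variety has a nontrivial vector bundle exactly when it is not affine \cite[Remark 1.4]{AD08}. Their argument relies on the localization sequence in $K$-theory. As explained in \emph{loc. cit.}, the obstacle to extending it is that the ring $\Gamma(X,\cO_{X})$ can be singular and, because of the negative answer to Hilbert's fourteenth problem, need not be Noetherian.

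Here we replace $K$-theory by a count of generators of ideals, which requires neither contractibility nor any Noetherian hypothesis. Let us call \emph{bounded arc} on a $k$-variety $X$ a $k$-morphism $\gamma:\Spec k'((t))\rightarrow X$, where $k'$ is a finite extension of $k$, which does not extend to $\Spec k'[[t]]$ although $\gamma^{*}f\in k'[[t]]$ for every $f\in\Gamma(X,\cO_{X})$. Our main result is the following:

\begin{thm*}
Let $X$ be a smooth non-affine variety over a field $k$.

a) There exists a vector bundle on $X\times\A^{1}$ which is not pulled back from $X$.

b) Suppose that $\dim X\geq3$ and that $k$ has positive characteristic. Then $X$ carries two concordant non isomorphic vector bundles. If $X$ is quasi-affine, then in every sufficiently large rank it carries a nontrivial vector bundle concordant to the trivial one.

c) The conclusions of b) also hold when $\dim X\geq3$ and $k$ has characteristic zero, provided that $\Gamma(X,\cO_{X})$ is finitely generated or that $X$ has a bounded arc.
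\end{thm*}

Assertion a) says that Lindel's theorem extends to no smooth variety besides the affine ones. Assertion b) solves the problem of Asok and Doran over all fields of positive characteristic (see Corollary \ref{cor:Dichotomy}), and the punctured plane shows that its bound on the dimension is optimal. In characteristic zero, our solution is not complete. Assertion c) removes the smoothness of the partial completion and covers varieties with non-Noetherian rings of functions (see Example \ref{exa:Nine}), but it leaves out the strictly quasi-affine varieties which have no bounded arc. We do not know whether there are any.

\section{Preliminaries}

By a \emph{variety} we mean an integral separated scheme of finite type over a field $k$, and by a \emph{vector bundle} a locally free sheaf of finite rank. In this section, we first reduce our problem to the construction of a vector bundle which is not a direct summand of a trivial one. We then establish a numerical constraint on quasi-affine varieties on which no such bundle exists.

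\subsection{Concordance and direct summands of trivial bundles}

We say that a vector bundle $\cE$ on a variety $X$ is of \emph{projective type} if it is isomorphic to a direct summand of $\cO_{X}^{\oplus r}$ for some $r$. In this case, $\Gamma(X,\cE)$ is a finitely generated projective module over $\Gamma(X,\cO_{X})$.

\begin{lem}
\label{lem:BaseChange}Let $\cE$ be a vector bundle on $X$ and let $k\subset k_{1}$ be a field extension. If the pull-back of $\cE$ to $X_{k_{1}}$ is of projective type, then so is $\cE$.
\end{lem}

\begin{proof}
The bundle $\cE$ is of projective type if and only if $\mathrm{id}_{\cE}$ belongs to the image of the $k$-linear map $\Gamma(X,\cE)\otimes_{k}\Gamma(X,\cE^{\vee})\rightarrow\Gamma(X,\cE\otimes\cE^{\vee})$. The formation of this map commutes with extension of the base field.
\end{proof}

\begin{prop}
\label{prop:Reduction}For a smooth variety $X$, the following hold:

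a) If any two concordant vector bundles on $X$ are isomorphic, then $X$ is quasi-affine.

b) If $X$ is quasi-affine and carries a vector bundle which is not of projective type, then in every sufficiently large rank it carries a nontrivial vector bundle concordant to the trivial one.
\end{prop}

\begin{proof}
We use the standard deformation of an extension to the split one. If $0\rightarrow\cE'\rightarrow\cE\rightarrow\cE''\rightarrow0$ is an exact sequence of vector bundles with class $\xi$, then the extension with class $s\xi$ on $X\times\Spec k[s]$ is a concordance between $\cE'\oplus\cE''$ and $\cE$.

Let us prove b). Since $X$ is quasi-affine, the given bundle $\cE$ is globally generated. So for every large $r$ there is a surjection $\cO_{X}^{\oplus r}\rightarrow\cE$, say with kernel $\cE'$. The bundle $\cE'\oplus\cE$ is concordant to $\cO_{X}^{\oplus r}$, and it is nontrivial because $\cE$ is not of projective type.

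Under the hypothesis of a), every locally free quotient of a vector bundle is isomorphic to a direct summand of it. Fix a point $x\in X$ and let $G_{x}\subset\mathrm{Pic}(X)$ be the subgroup of classes of line bundles $\cL$ such that both $\cL$ and $\cL^{-1}$ have a global section which does not vanish at $x$. Cover $X$ by finitely many nonempty affine open subsets $U_{j}$. As $X$ is separated and regular, $X\setminus U_{j}$ is the support of an effective Cartier divisor $D_{j}$.

Let $\cM$ be a line bundle. Extending generators of the restrictions $\cM|_{U_{j}}$, we obtain for every large $m$ a surjection
\[
\bigoplus_{j}\cO_{X}(-mD_{j})^{\oplus r_{j}}\longrightarrow\cM.
\]
So $\mathrm{id}_{\cM}$ is a sum of compositions $\cM\rightarrow\cO_{X}(-mD_{j})\rightarrow\cM$. One of them does not vanish at $x$, and then $\cM(mD_{j})\in G_{x}$. The same index $j$ occurs for two integers $m<m'$. This gives $\cO_{X}((m'-m)D_{j})\in G_{x}$, whence $\cM^{\otimes(m'-m)}\in G_{x}$.

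Now choose $i$ such that $x\in U_{i}$ and take $\cM=\cO_{X}(-D_{i})$. We obtain a regular function $f$ on $X$ which vanishes on $D_{i}$ but not at $x$, and $X_{f}=(U_{i})_{f}$ is an affine neighborhood of $x$. Since $x$ was arbitrary, $X$ is quasi-affine.
\end{proof}

\subsection{\label{subsec:Syzygy}Syzygy bundles and numbers of generators}

Let $X$ be a quasi-affine variety with function field $K$ and let $R=\Gamma(X,\cO_{X})$. We identify $X$ with an open subset of $\Spec R$, so that $K=\mathrm{Frac}(R)$. We fix nonzero elements $f_{1},\ldots,f_{l}\in R$ such that $X$ is the union of the principal open subsets $\Spec R_{f_{i}}$, and we let $I=(f_{1},\ldots,f_{l})$. Then $X$ is affine if and only if $I=R$. We keep this notation whenever $X$ is quasi-affine. Computing with the above covering, one sees that
\begin{equation}
\Gamma(X,\cO_{X}\otimes_{R}M)=M\quad\textrm{for every flat }R\textrm{-module }M.\label{eq:Flat}
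\end{equation}

Given functions $g_{1},\ldots,g_{r}\in R$ without common zero on $X$, their \emph{syzygy bundle} is the kernel $\cE$ of the surjection $(g_{1},\ldots,g_{r}):\cO_{X}^{\oplus r}\rightarrow\cO_{X}$. Letting $J\subset R$ be the ideal generated by the $g_{i}$, we have an exact sequence
\begin{equation}
0\longrightarrow\Gamma(X,\cE)\longrightarrow R^{\oplus r}\longrightarrow J\longrightarrow0.\label{eq:Syz}
\end{equation}

It is a classical consequence of the Hilbert--Burch theorem that an ideal of finite colength and of order $e$ in a regular local ring of dimension $2$ is generated by $e+1$ elements (see \cite[Chapter 14]{HS}). The next proposition adapts this argument to the possibly non-Noetherian ring $R$.

\begin{prop}
\label{prop:HB}With the notation above, suppose that $\cE$ is of projective type. Let $\fm$ be a maximal ideal of $R$ and let $\mu=\dim_{R/\fm}J/\fm J$. Then $JR_{\fm}\subset\fm^{\mu-1}R_{\fm}$.
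\end{prop}

\begin{proof}
Let $S=R_{\fm}$. We can assume that $\mu\geq2$. By Nakayama's lemma, $JS$ is generated by $\mu$ elements $h_{1},\ldots,h_{\mu}$, and the kernel $P$ of the corresponding surjection $S^{\oplus\mu}\rightarrow JS$ is contained in $\fm S^{\oplus\mu}$. Schanuel's lemma and (\ref{eq:Syz}) give an isomorphism
\[
P\oplus S^{\oplus r}\simeq\Gamma(X,\cE)_{\fm}\oplus S^{\oplus\mu}.
\]
So $P$ is finitely generated and projective, hence free of rank $\mu-1$. We thus have an exact sequence
\[
0\longrightarrow S^{\oplus(\mu-1)}\stackrel{B}{\longrightarrow}S^{\oplus\mu}\longrightarrow JS\longrightarrow0
\]
in which the entries of the matrix $B$ belong to $\fm S$. Its signed maximal minors $\Delta_{1},\ldots,\Delta_{\mu}$ belong to $\fm^{\mu-1}S$. The rows $(h_{i})$ and $(\Delta_{i})$ are nonzero elements of the left kernel of $B$, which has dimension $1$ over $K$. So there exists $\lambda\in K$ such that $h_{i}=\lambda\Delta_{i}$ for all $i$, and it is enough to check that $\lambda\in S$.

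Let $y$ be a point of $X'=X\times_{\Spec R}\Spec S$. Since $JS_{y}=S_{y}$, the localization at $y$ of the above sequence splits. So one of the $\Delta_{i}$ is invertible in $S_{y}$, and $\lambda\in S_{y}$. Thus $\lambda$ belongs to $\Gamma(X',\cO_{X'})$, which is equal to $S$ by (\ref{eq:Flat}).
\end{proof}

\begin{cor}
\label{cor:Bound}Suppose that all syzygy bundles on $X$ are of projective type. Let $\varphi:R\rightarrow\Lambda$ be a homomorphism to a local ring with maximal ideal $\fn$, and let $\fa_{e}=\varphi^{-1}(\fn^{e})$. If $\fm=\fa_{1}$ is a maximal ideal of $R$ containing $I$, then
\[
\dim_{R/\fm}\fa_{e}/\fa_{e+1}\leq e+1\quad\textrm{for all }e\geq0.
\]
\end{cor}

\begin{proof}
The case $e=0$ is clear. Let $e\geq1$ and let $g_{1},\ldots,g_{s}\in\fa_{e}$, $s\geq1$, have linearly independent classes in $\fa_{e}/\fa_{e+1}$. The ideal $J=(g_{1},\ldots,g_{s})+I^{e}$ is finitely generated and has no zero on $X$. It is contained in $\fa_{e}$, so $\fm J\subset\fa_{e+1}$ and $\mu=\dim J/\fm J\geq s$. Since $\varphi$ extends to $R_{\fm}$, Proposition \ref{prop:HB} implies that $\varphi(g_{1})\in\fn^{\mu-1}$. But $\varphi(g_{1})\notin\fn^{e+1}$, and so $s\leq\mu\leq e+1$.
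\end{proof}

\begin{example}
\label{exa:Plane}A vector bundle on $X=\A^{2}\setminus\{(0,0)\}$ extends to a reflexive sheaf on $\A^{2}$, which is locally free, hence free. So Corollary \ref{cor:Bound} applies to the localization $\Lambda$ of $R=k[x,y]$ at the origin, and in this case all the inequalities are equalities.
\end{example}

\section{Failure of homotopy invariance on non-affine varieties}

Corollary \ref{cor:Bound} says roughly that if all vector bundles on $X$ are of projective type, then $\Spec R$ behaves like a surface at the points which do not belong to $X$. In this section, we first treat the case of cylinders. We then give two geometric conditions which rule out this behavior in dimension at least $3$, and we dispense with them in positive characteristic by means of the Frobenius morphism.

\subsection{A converse to Lindel's theorem}

\begin{thm}
\label{thm:Lindel}A smooth variety $X$ over a field is affine if and only if every vector bundle on $X\times\A^{1}$ is pulled back from $X$.
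\end{thm}

\begin{proof}
The condition is necessary by \cite{Li}. Suppose that it holds. Then concordant bundles on $X$ are isomorphic. So by Proposition \ref{prop:Reduction}, $X$ is quasi-affine and all vector bundles on $X$ are of projective type. The same is then true on $X\times\A^{1}$, whose ring of regular functions is $R[s]$.

Assume that $I\neq R$. The functions $f_{1},\ldots,f_{l},s$ have no common zero on $X\times\A^{1}$. So by (\ref{eq:Syz}), the nonzero module $R/I=R[s]/(I,s)$ has projective dimension at most $2$ over $R[s]$. Since $R[s]$ is free over $R$, its projective dimension over $R$ is finite too. The first change of rings theorem \cite[Theorem 4.3.3]{We}, which holds without Noetherian hypothesis, now gives
\[
\mathrm{pd}_{R}(R/I)=\mathrm{pd}_{R[s]}(R/I)-1\leq1.
\]
So $I$ is a projective $R$-module. The inclusion $I\subset R$ induces an isomorphism $\cO_{X}\otimes_{R}I\simeq\cO_{X}$, and we deduce from (\ref{eq:Flat}) that $I=R$, a contradiction.
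\end{proof}

\subsection{Pole-free divisors and bounded arcs}

Let $X$ be a quasi-affine variety of dimension $n$. We call \emph{pole-free divisor} of $X$ a valuation ring of $K$ which contains $R$, whose maximal ideal contains $I$, and whose residue field has transcendence degree $n-1$ over $k$. By a theorem of Zariski \cite[Chapter VI, \S14]{ZS}, such a ring is the local ring of a prime divisor on a normal model of $K$. So it corresponds to a divisor at infinity along which no regular function on $X$ has a pole.

\begin{prop}
\label{prop:Divisor}A quasi-affine variety of dimension $n\geq3$ with a pole-free divisor carries a syzygy bundle which is not of projective type.
\end{prop}

\begin{proof}
Each $R_{f_{i}}$ is finitely generated over $k$. So there exists a finitely generated subalgebra $A\subset R$ containing the $f_{i}$ such that $A_{f_{i}}=R_{f_{i}}$ for all $i$. Write the given valuation ring as $\cO_{Z,E}$, where $E$ is a prime divisor on a normal affine variety $Z$ with function field $K$. After shrinking $Z$ around the generic point of $E$, we can assume that $Z$ is regular, that $A\subset\Gamma(Z,\cO_{Z})$, and that $E$ is the set of common zeros of the $f_{i}$ on $Z$. An element of $R$ is then regular on $Z\setminus E$, because it belongs to every $A_{f_{i}}$, and it has no pole along $E$. Hence $R\subset\Gamma(Z,\cO_{Z})$.

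Let $z$ be a closed point of $E$ and let $\varphi$ be the inclusion of $R$ in $\Lambda=\cO_{Z,z}$. The ideal $\fm=\fa_{1}$ contains $I$. It is maximal, since $R/\fm$ is a subalgebra of the finite extension $k(z)$ of $k$. Let $t_{1},\ldots,t_{n}$ be a regular system of parameters of $\Lambda$. Choose a nonzero $c\in R$ such that $ct_{i}\in R$ for all $i$, and let $d=1+\ord_{z}(c)$. The monomials of degree $m$ in $ct_{1},\ldots,ct_{n}$ belong to $\fa_{md}$. Their initial forms in the polynomial ring $\mathrm{gr}_{\fn}\Lambda$ are linearly independent over $k(z)$, hence over $R/\fm$. So
\[
\dim_{R/\fm}\fa_{md}/\fa_{md+1}\geq\binom{m+n-1}{n-1}.
\]
Since $n\geq3$, the right-hand side exceeds $md+1$ for large $m$, and the assertion follows from Corollary \ref{cor:Bound}.
\end{proof}

In characteristic zero, a single arc can play the role of the divisor $E$, because it can be moved by the formal flows of global vector fields.

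\begin{prop}
\label{prop:Arc}Let $X$ be a smooth quasi-affine variety of dimension $n\geq3$ over a field of characteristic zero. If $X$ has a bounded arc, then it carries a syzygy bundle which is not of projective type.
\end{prop}

\begin{proof}
The arc determines a $k$-algebra homomorphism $\gamma^{*}:R\rightarrow k'[[t]]$ whose kernel is a point $\eta$ of $X$. Since the arc does not extend to $\Spec k'[[t]]$, we have $\gamma^{*}(I)\subset(t)$. As $X$ is smooth and quasi-affine, we can find $x_{1},\ldots,x_{n}\in R$ whose differentials form a basis of $\Omega_{X/k}^{1}$ at $\eta$, and global vector fields $\partial_{1},\ldots,\partial_{n}$ which form a basis of the tangent sheaf at $\eta$. The $\partial_{i}$ are $k$-derivations of $R$, and $\gamma^{*}\det(\partial_{i}x_{j})\neq0$.

Let $\Lambda=k'[[t,u_{1},\ldots,u_{n}]]$, with its usual order function $\ord$, and define
\[
\varphi:R\rightarrow\Lambda,\qquad f\mapsto\sum_{\alpha\in\mathbb{N}^{n}}\gamma^{*}(\partial_{1}^{\alpha_{1}}\cdots\partial_{n}^{\alpha_{n}}f)\,\frac{u^{\alpha}}{\alpha!}.
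\]
This map is obtained by applying the automorphisms $\exp(u_{i}\partial_{i})$ of $R[[u_{1},\ldots,u_{n}]]$ and then $\gamma^{*}$, so it is a $k$-algebra homomorphism. The ideal $\fm=\fa_{1}$ is the inverse image of $(t)$ by $\gamma^{*}$. It contains $I$, and $R/\fm$ is a subfield of $k'$. The determinant $\delta$ of the matrix $(\partial\varphi(x_{j})/\partial u_{i})$ is nonzero, since its value at $u=0$ is $\gamma^{*}\det(\partial_{i}x_{j})$. Let $c=1+\ord\delta$.

We claim that $\ord\varphi(P(x))\leq c\deg P$ for every nonzero $P\in k[T_{1},\ldots,T_{n}]$. This is clear if $P$ is constant. Otherwise, one of its partial derivatives $P_{j}=\partial P/\partial T_{j}$ is nonzero. By the chain rule and Cramer's rule, $\delta\,\varphi(P_{j}(x))$ is a $\Lambda$-linear combination of the series $\partial\varphi(P(x))/\partial u_{i}$. So
\[
\ord\delta+\ord\varphi(P_{j}(x))\geq\ord\varphi(P(x))-1,
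\]
and the claim follows by induction on the degree.

The space of polynomials of degree at most $m$ therefore injects into $R/\fa_{cm+1}$. If all syzygy bundles were of projective type, then Corollary \ref{cor:Bound} would give
\[
\binom{m+n}{n}\leq\dim_{k}R/\fa_{cm+1}\leq[k':k]\,\frac{(cm+1)(cm+2)}{2}
\]
for all $m$, which is impossible for $n\geq3$.
\end{proof}

\begin{example}
\label{exa:FG}Let $X$ be a smooth strictly quasi-affine variety in characteristic zero. Suppose that $X$ is an open subset of a variety $Y$, and that there is a closed point $y\in Y\setminus X$ at which all elements of $R$ are regular. Choose an irreducible curve in $Y$ which passes through $y$ and meets $X$. The completion of its normalization at a point over $y$ is then a bounded arc on $X$.

This applies with $Y=\Spec R$ when $R$ is finitely generated. It also applies when $Y$ is normal and $Y\setminus X$ has an irreducible component of codimension at least $2$: take for $y$ a point which lies on this component only. In particular, the varieties treated in \cite[Theorem 1.2 (iv)]{AD08} have bounded arcs.
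\end{example}

\begin{example}
\label{exa:Nine}(Compare \cite{Ne}) Let $S$ be the blow-up of $\mathbb{P}_{\mathbb{C}}^{2}$ at nine points of a smooth cubic, chosen so that the normal bundle of the proper transform $C$ of the cubic is not torsion. Given an ample line bundle $\cL$ on $S$, let $X$ be the relative spectrum of $\bigoplus_{d\in\mathbb{Z}}\cL^{\otimes d}$ over $S\setminus C$. It is a smooth threefold, open in an affine cone over $S$, and
\[
R=\bigoplus_{d\in\mathbb{Z}}R_{d},\qquad R_{d}=\bigcup_{m\geq0}H^{0}(S,\cL^{\otimes d}(mC)).
\]
The curve $C$ is nef and $C^{2}=K_{S}\cdot C=0$. So $R_{d}=0$ for $d<0$, and the choice of the points implies that $R_{0}=\mathbb{C}$. By Riemann--Roch, $h^{0}(S,\cL(mC))\geq\chi(\cL)+m\,\cL\cdot C$. Hence $R_{1}$ has infinite dimension and $R$ is not Noetherian. Since $R$ has no element of negative degree, one end of each fiber of the $\mathbb{G}_{m}$-bundle $X\rightarrow S\setminus C$ defines a bounded arc, and Proposition \ref{prop:Arc} applies.
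\end{example}

\subsection{The Frobenius bundle}

In characteristic $p>0$, the direct image of $\cO_{X}$ by the Frobenius morphism provides one more vector bundle. The next proposition shows that if its module of global sections is finitely generated, then a pole-free divisor exists. The idea of measuring a local ring by the colengths of the Frobenius powers of its maximal ideal goes back to Kunz \cite{Ku}. For valuation rings of function fields, the relation between finiteness of Frobenius and divisoriality was studied by Datta and Smith \cite{DS}.

\begin{prop}
\label{prop:Frobenius}Let $k$ be a finitely generated extension of $\Fp$ and let $X$ be a strictly quasi-affine $k$-variety. If $R$ is a finitely generated module over its subring $R^{p}$ of $p$-th powers, then $X$ has a pole-free divisor.
\end{prop}

\begin{proof}
Let $\fp$ be a prime ideal of $R$ containing $I$, and let $S=R_{\fp}$, with maximal ideal $\fm$ and residue field $\kappa$. Let $N$ and $\tau$ be the transcendence degrees over $\Fp$ of $K$ and $\kappa$ respectively. Since $\fp\neq0$, the integer $d=N-\tau$ is positive.

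We first show that $G=\bigoplus_{j\geq0}\fm^{j}/\fm^{j+1}$ is a finitely generated $\kappa$-algebra of dimension at least $d$. For a power $q$ of $p$, denote by $\fm^{[q]}$ the ideal generated by the $q$-th powers of the elements of $\fm$. Our hypothesis implies that $S$ is a finitely generated module over the local ring $S^{q}$. Its minimal number of generators is $\dim_{\kappa^{q}}S/\fm^{[q]}$, and this number is at least $[K:K^{q}]=q^{N}$. On the other hand, $p$-independent elements of $\kappa$ are algebraically independent over $\Fp$, so that $[\kappa:\kappa^{q}]\leq q^{\tau}$. It follows that $S/\fm^{[q]}$ is an Artinian local ring with
\[
\mathrm{length}(S/\fm^{[q]})\geq q^{d}.
\]
Since $\fm^{[p]}\subset\fm^{2}$, the dimension $r$ of $\fm/\fm^{2}$ is finite, and $G$ is generated by $r$ elements of degree $1$. The maximal ideal of the Artinian ring $S/\fm^{[q]}$ is generated by $r$ elements whose $q$-th powers vanish. So $\fm^{rq}\subset\fm^{[q]}$ and
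\[
\sum_{j<rq}\dim_{\kappa}G_{j}\geq q^{d}
\]
for every $q$. The left-hand side is $O(q^{\dim G})$, whence $\dim G\geq d$.

By graded Noether normalization, $G$ contains $d$ homogeneous elements of positive degrees which are algebraically independent over $\kappa$. After raising them to suitable powers, we can assume that they have the same degree $a$. Let $t_{1},\ldots,t_{d}\in\fm^{a}$ be lifts of these elements, and let
\[
S'=S[t_{2}/t_{1},\ldots,t_{d}/t_{1}]\subset K.
\]
Suppose that a polynomial of degree $m$ in $S[T_{2},\ldots,T_{d}]$ vanishes at $(t_{2}/t_{1},\ldots,t_{d}/t_{1})$. Then its homogenization vanishes at $(t_{1},\ldots,t_{d})$. Reading this relation in $G_{am}$, we find that all its coefficients belong to $\fm$. Consequently, $S'/\fm S'\simeq\kappa[T_{2},\ldots,T_{d}]$, and in particular $\fm S'$ is a prime ideal.

Let $V$ be a valuation ring of $K$ dominating the localization of $S'$ at $\fm S'$. It contains $R$, and its maximal ideal contains the nonzero ideal $I$, so $V\neq K$. Its residue field contains $\kappa(T_{2},\ldots,T_{d})$, which has transcendence degree $\tau+d-1=N-1$ over $\Fp$. The residue field of $V$ therefore has transcendence degree $\dim X-1$ over $k$, and $V$ is a pole-free divisor.
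\end{proof}

\begin{cor}
\label{cor:CharP}Every smooth strictly quasi-affine variety $X$ of dimension at least $3$ over a field of characteristic $p>0$ carries a vector bundle which is not of projective type.
\end{cor}

\begin{proof}
The variety $X$ is obtained by base change from a smooth strictly quasi-affine variety over a finitely generated subfield of $k$. So by Lemma \ref{lem:BaseChange}, we can assume that $k$ is finitely generated over $\Fp$. The absolute Frobenius morphism $F:X\rightarrow X$ is then finite, and it is flat because $X$ is regular \cite{Ku}. So $F_{*}\cO_{X}$ is a vector bundle, and we are done unless it is of projective type. If it is, then $\Gamma(X,F_{*}\cO_{X})$ is a finitely generated $R$-module, which means that $R$ is finite over $R^{p}$. Propositions \ref{prop:Frobenius} and \ref{prop:Divisor} then provide a syzygy bundle which is not of projective type.
\end{proof}

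\subsection{Concordant bundles and $\A^{1}$-contractible varieties}

Together with Theorem \ref{thm:Lindel}, the following statement proves the theorem of the introduction.

\begin{thm}
\label{thm:Main}Let $X$ be a smooth non-affine variety of dimension at least $3$ over a field $k$. If $k$ has characteristic zero, assume that $\Gamma(X,\cO_{X})$ is finitely generated or that $X$ has a bounded arc. Then $X$ carries two concordant non isomorphic vector bundles. If $X$ is quasi-affine, then in every sufficiently large rank it carries a nontrivial vector bundle concordant to the trivial one.
\end{thm}

\begin{proof}
If $X$ is not quasi-affine, this is Proposition \ref{prop:Reduction} a). Otherwise, $X$ carries a vector bundle which is not of projective type. This follows from Corollary \ref{cor:CharP} in positive characteristic, and from Proposition \ref{prop:Arc} and Example \ref{exa:FG} in characteristic zero. We conclude by Proposition \ref{prop:Reduction} b).
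\end{proof}

\begin{cor}
\label{cor:Representability}Let $X$ be a smooth variety of dimension at least $3$ over a field $k$. Suppose that $k$ has positive characteristic or that $\Gamma(X,\cO_{X})$ is finitely generated. Then $X$ is affine if and only if for every $r$, a vector bundle of rank $r$ on $X$ is determined up to isomorphism by its class in $[X,\mathrm{BGL}_{r}]_{\A^{1}}$.
\end{cor}

\begin{proof}
The condition is necessary by \cite{AHW}. It is sufficient by Theorem \ref{thm:Main}, since concordant bundles have the same class.
\end{proof}

\begin{rem}
Let $X$ be a quasi-affine variety as in Theorem \ref{thm:Main} and let $\rho:V\rightarrow X$ be a torsor under a unipotent group or a vector bundle, with $V$ smooth and affine. By Lindel's theorem, the nontrivial bundles constructed above become trivial on $V$. So $\rho^{*}$ is not injective on isomorphism classes of vector bundles.
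\end{rem}

We finally obtain the dichotomy of Asok and Doran in the following form:

\begin{cor}
\label{cor:Dichotomy}Let $X$ be a smooth $\A^{1}$-contractible variety over a field $k$.

a) If $k$ has positive characteristic or if $\Gamma(X,\cO_{X})$ is finitely generated, then $X$ is affine if and only if all vector bundles on $X$ are trivial.

b) In all cases, $X$ is affine if and only if all vector bundles on $X\times\A^{1}$ are trivial.
\end{cor}

\begin{proof}
If $X$ is affine, then all vector bundles on $X$ and on $X\times\A^{1}$ are trivial by \cite{AHW}. The converse in b) follows from Theorem \ref{thm:Lindel}. The converse in a) follows from Theorem \ref{thm:Main} when $\dim X\geq3$. A smooth $\A^{1}$-contractible surface over a field is always affine \cite[Proposition 3.13]{DMO}. Finally, a non-affine curve is projective, and so it carries a nontrivial line bundle.
\end{proof}

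\bibliographystyle{amsplain}
\begin{thebibliography}{99}

\bibitem{AD07} A. Asok and B. Doran, \emph{On unipotent quotients and some $\A^{1}$-contractible smooth schemes}, Int. Math. Res. Pap. IMRP (2007), Art. ID rpm005.

\bibitem{AD08} A. Asok and B. Doran, \emph{Vector bundles on contractible smooth schemes}, Duke Math. J. \textbf{143} (2008), 513--530, arXiv:0710.3607.

\bibitem{AHW} A. Asok, M. Hoyois and M. Wendt, \emph{Affine representability results in $\A^{1}$-homotopy theory, I: vector bundles}, Duke Math. J. \textbf{166} (2017), 1923--1953.

\bibitem{DS} R. Datta and K. E. Smith, \emph{Frobenius and valuation rings}, Algebra Number Theory \textbf{10} (2016), 1057--1090; correction, ibid. \textbf{11} (2017), 1003--1007.

\bibitem{DMO} A. Dubouloz, K. K. Madhavan Vijayalakshmi and P. A. {\O}stv{\ae}r, \emph{Relative $\A^{1}$-contractibility of smooth schemes}, preprint (2026), arXiv:2605.07638.

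\bibitem{HS} C. Huneke and I. Swanson, \emph{Integral closure of ideals, rings, and modules}, London Math. Soc. Lecture Note Ser., vol. 336, Cambridge University Press, 2006.

\bibitem{Ku} E. Kunz, \emph{Characterizations of regular local rings of characteristic $p$}, Amer. J. Math. \textbf{91} (1969), 772--784.

\bibitem{Li} H. Lindel, \emph{On the Bass--Quillen conjecture concerning projective modules over polynomial rings}, Invent. Math. \textbf{65} (1981), 319--323.

\bibitem{Mo} F. Morel, \emph{$\A^{1}$-algebraic topology over a field}, Lecture Notes in Math., vol. 2052, Springer, 2012.

\bibitem{Ne} A. Neeman, \emph{Steins, affines and Hilbert's fourteenth problem}, Ann. of Math. (2) \textbf{127} (1988), 229--244.

\bibitem{We} C. A. Weibel, \emph{An introduction to homological algebra}, Cambridge Stud. Adv. Math., vol. 38, Cambridge University Press, 1994.

\bibitem{ZS} O. Zariski and P. Samuel, \emph{Commutative algebra, Vol. II}, Van Nostrand, 1960.

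\end{thebibliography}

\end{document}
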